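# The exact range of thresholding bias in generalized linear models for single-cell CRISPR screens

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thresholded regression imputes a latent CRISPR perturbation from a guide RNA count and regresses gene expression on the imputed label. Barry, Roeder and Katsevich proved that this estimator is attenuated in a Gaussian model with no covariates and perturbation probability 1/2. We determine the exact range of its asymptotic bias for every perturbation probability, with arbitrary covariates and offsets, in generalized linear models with strictly concave log likelihood. Least squares is the only such model in which attenuation always holds. Poisson and negative binomial regression preserve the sign of the effect but can inflate it, by a factor whose optimal bound we compute. Logistic regression can converge to any real number. For Poisson regression we find the largest false positive rate that guarantees attenuation. For negative binomial regression no such rate exists, and inflation occurs with a single Gaussian covariate.

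*Key words:* attenuation bias, collapsibility, CRISPR, GLM, misclassification

## 1. Introduction

A single-cell CRISPR screen assigns genetic perturbations to cells at random and measures their effect on gene expression. The assignment itself is hidden. The analyst typically declares a cell perturbed when its guide RNA (gRNA) count reaches a threshold, and then fits a generalized linear model (GLM) with this label as a regressor.

Barry, Roeder and Katsevich (2022, Proposition 2) proved that this procedure underestimates the magnitude of the effect. Their proof assumes Gaussian data, no covariates, and that half of the cells are perturbed. In practice the regression is negative binomial, perturbations are rare, and technical covariates affect both gene expression and the accuracy of the label. In that setting their evidence for attenuation is empirical. Attenuation is what allows a thresholded estimate to be read as conservative, so it is important to know when it holds.

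We answer this question in two steps. First, we find all possible limits of the estimator, given the true effect and the perturbation probability. Attenuation extends to arbitrary designs for least squares and for no other model in the class that we study. In Poisson and negative binomial regression it is replaced by an explicit, optimal bound. Second, we ask whether limiting false positives restores attenuation. For Poisson regression it does, up to a sharp threshold, whereas for negative binomial regression it does not. We also find the smallest bias that any threshold can achieve in the original Gaussian model.

## 2. Statistical model

We use the GLM-based errors-in-variables model of Barry et al. Cells are i.i.d. Each has a gene expression $m$, a gRNA count $g$, covariates and offsets $w=(z,o^m,o^g)$, and a latent indicator $p\sim\mathrm{Bern}(\pi)$ that is independent of $w$. We allow any $\pi\in(0,1)$. Write $\beta=\beta_1^m\neq0$ for the perturbation effect and $\eta=\beta_0^m+\gamma_m^Tz+o^m$ for the baseline linear predictor.

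Given $(p,w,g)$, the response $m$ has an exponential family distribution with mean $\mu(\eta+\beta p)$. Up to a term free of the linear predictor $x$, the log likelihood is
$$\ell(y,x)=yh(x)-\psi(h(x)),\qquad\text{so that}\qquad \partial_x\ell(y,x)=\{y-\mu(x)\}h'(x).$$
Throughout, we assume that the GLM is *regular*: $\mu$ and $h$ are $C^2$ on $\mathbb R$ with positive derivatives, and $\partial_x^2\ell(y,x)<0$ for every $x$ and every possible response $y$. Linear, logistic and probit regression are regular. So are Poisson and negative binomial regression, by which we always mean the log link models, with known size $s$ in the latter case.

The label $\hat p\in\{0,1\}$ may be any function of $(g,w)$. Its true and false positive rates are
$$\omega=\mathbb P(\hat p=1\mid p=1,w),\qquad \zeta=\mathbb P(\hat p=1\mid p=0,w).$$
A *design* specifies the law of $w$, the nuisance coefficients, the gRNA model and the labeling rule. Let $X=(1,z,\hat p)$. We call a design *admissible* if:

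- (a) the entries of $X$ are linearly independent random variables, and $\ell(m,o^m+\theta^TX)$ is integrable for every $\theta$;
- (b) $\zeta\le\omega$ almost surely, and $\zeta<\omega$ with positive probability.

The thresholding estimator is the coefficient of $\hat p$ in the maximum likelihood fit of $m$ on $X$ with offset $o^m$. It converges almost surely to a constant $\beta^*$ (Lemma 1). We study the *attenuation factor*
$$\gamma=\beta^*/\beta .$$
The asymptotic relative bias is $1-\gamma$.

Very small designs will suffice to show that our bounds are sharp. Fix a gRNA family and a threshold $c$: either Poisson or negative binomial with an integer $c\ge1$, or Gaussian with identity link and any real $c$. A *three-point design* has no offsets, one covariate taking three values, gRNA linear predictor $\beta_0^g+\beta_1^gp+\gamma_gz$ with $\beta_1^g>0$, and label $\hat p=\mathbb I(g\ge c)$. These designs belong to the model of Barry et al. They satisfy $0<\zeta<\omega<1$ and are admissible.

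## 3. Analysis of the thresholding method

### 3.1 The range of the bias

Informally, there are two cases. If averaging over the perturbation merely shifts the intercept of the GLM, then thresholding preserves the sign of the effect and the worst bias solves a low-dimensional optimization problem. Otherwise the estimator can converge to anything.

Define the shift $a=a(\eta)$, which lies strictly between $0$ and $\beta$, by
$$\mu(\eta+a)=(1-\pi)\mu(\eta)+\pi\mu(\eta+\beta).$$
Set
$$N_\eta(u,v)=(1-\pi)\,\ell\big(\mu(\eta),\eta+a+u\big)+\pi\,\ell\big(\mu(\eta+\beta),\eta+a+v\big),$$
$$F_\eta=u\,\partial_uN_\eta+v\,\partial_vN_\eta,\qquad \Lambda(\beta,\pi)=\sup\Big\{\frac{v-u}{\beta}:\ (\eta,u,v)\in\mathbb R^3,\ F_\eta(u,v)\ge0\Big\}.$$

**Proposition 1.** *Fix a regular GLM, $\beta\ne0$ and $\pi\in(0,1)$.*

*(i) If $a(\cdot)$ is constant, then $0<\gamma\le\Lambda(\beta,\pi)$ in every admissible design. The set of values of $\gamma$ over three-point designs is exactly the open interval $(0,\Lambda(\beta,\pi))$.*

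*(ii) If $a(\cdot)$ is not constant, then $\gamma$ takes every real value over three-point designs. Logistic regression falls in this case for every $\beta$ and $\pi$.*

This dichotomy identifies the models to which the Gaussian attenuation result extends.

**Proposition 2.** *Fix a regular GLM, and consider all admissible designs, all $\beta\ne0$ and all $\pi\in(0,1)$.*

*(i) We always have $\gamma>0$ if and only if $\mu'(x)=Ce^{\lambda x}$ for some $C>0$ and $\lambda\in\mathbb R$.*

*(ii) We always have $|\gamma|\le1$ if and only if $\mu$ and $h$ are affine, that is, the fit is least squares. In that case $0<\gamma\le1$.*

*Both equivalences remain true if $\pi$ is restricted to $(0,1/2]$.*

Next we evaluate $\Lambda$ for count data. Let
$$\tau_b=\frac{\pi e^b}{1-\pi+\pi e^b},\qquad \rho=\tau_\beta,\qquad D_b=b\tau_b-\log(1-\pi+\pi e^b).$$
Thus $D_b$ is the Kullback–Leibler divergence of $\mathrm{Bern}(\tau_b)$ from $\mathrm{Bern}(\pi)$. Let $\chi(D)=(W-1)^2/W$, where $W>0$ solves $W+\log W=1+D$.

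**Proposition 3.** *Poisson and negative binomial regression fall in case (i) of Proposition 1, with $a=\log(1-\pi+\pi e^\beta)$ and $1<\Lambda<\infty$. For Poisson regression, $\beta\Lambda_{\rm P}(\beta,\pi)$ is the unique nonzero solution $b$ of*
$$(\tau_b-\rho)\,b=\chi(D_b).\tag{1}$$
*For negative binomial regression with any size $s$,*
$$\Lambda_{\rm NB}(\beta,\pi)=\max\{\Lambda_{\rm P}(\beta,\pi),\ \Lambda_{\rm P}(-\beta,\rho)\}.\tag{2}$$
*For fixed $\beta$, as $\pi\to0$,*
$$\Lambda_{\rm NB}=1+\frac{\pi}{4\beta^2}\max\big\{e^{-\beta}(\beta e^\beta-e^\beta+1)^2,\ (e^\beta-1-\beta)^2\big\}+O(\pi^2),\tag{3}$$
*and $\Lambda_{\rm P}$ has the same expansion with the first entry of the maximum. For fixed $\pi$, as $\beta\to-\infty$,*
$$\Lambda_{\rm P}\sim\frac{1-\pi}{\pi}\,\chi\big(-\log(1-\pi)\big)\,\frac{e^{|\beta|}}{|\beta|}.\tag{4}$$

Hence attenuation can fail for count data at every effect size and every perturbation probability. By (4), no constant bounds the inflation uniformly in $\beta$. By (3), the inflation is small for a fixed effect and a rare perturbation. At the values $\beta=\log0.25$ and $\pi=0.02$ simulated by Barry et al., the first-order term in (3) is about $0.0017$.

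### 3.2 The role of false positives

The extremal designs in Proposition 1 contain a stratum in which nearly every cell is labeled perturbed. For Poisson regression, some such excess of false positives is necessary for inflation. Put $\phi(t)=t(e^t-1)$ and $\kappa=a/\rho$, and define
$$K=\max_{-\beta\le u\le-\kappa}\frac{(u+\kappa)(1-e^{u+\beta})}{\phi(u+a)},\qquad \zeta^*(\beta,\pi)=\frac1{1+K}.$$
Section A.7 verifies that $0<K<\infty$.

**Proposition 4.** *In Poisson regression, every admissible design with $\zeta\le\zeta^*$ almost surely has $0<\gamma\le1$. For every $\bar\zeta>\zeta^*$, some three-point design with $\zeta\le\bar\zeta$ has $\gamma>1$. If $\beta<0$ and $\pi\le1/2$, then*
$$\zeta^*\ge\frac{2}{2+\log2}>0.74 .$$

For example, the Bayes rule $\hat p=\mathbb I\{\mathbb P(p=1\mid g,w)>1/2\}$ satisfies $(1-\pi)\zeta\le\pi\omega$. If $\pi\le2/5$, then $\zeta\le2/3$, so Poisson regression on this label never inflates a knockdown.

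Negative binomial regression has no such guarantee. When the labels are nearly perfect, the covariate effects can decide the direction of the bias.

**Proposition 5.** *Consider negative binomial regression with no offsets and a scalar covariate $z$. Suppose that $z$ is unbounded above and below and has all exponential moments, as a Gaussian covariate does. Let $g$ be Poisson with log mean $\beta_0^g+\beta_1^gp+\gamma_gz$, and let $\hat p=\mathbb I(g\ge c)$ for an integer $c\ge1$. Fix $\beta$, $\pi$, $\beta_0^m$ and $\gamma_m,\gamma_g\ne0$, and put $T=\beta_0^g+\beta_1^g$. For every sufficiently large $T$ and all sufficiently negative $\beta_0^g$ (depending on $T$),*
$$\gamma>1\ \text{ if }\ \beta\gamma_m\gamma_g<0,\qquad \gamma<1\ \text{ if }\ \beta\gamma_m\gamma_g>0 .$$
*This includes the limit $\beta_0^g=-\infty$, in which $\zeta\equiv0$. If $\pi\le1/2$, the same conclusion holds for the Bayes rule.*

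The first case arises for a knockdown when one technical factor raises both the gene count and the gRNA count.

### 3.3 The best threshold in the Gaussian model

Finally, suppose that $m$ and $g$ are Gaussian with unit variance and identity link, with no covariates or offsets. For $\pi=1/2$, Barry et al. showed that the Bayes threshold is a critical point of the bias and compared it with $c=\infty$. We show that no other threshold improves on the better of these two.

**Proposition 6.** *Let $\beta_1^g>0$. For every $\pi\in(0,1)$, the function $c\mapsto\gamma$ has at most one local maximum. For $\pi=1/2$,*
$$\inf_c\,(1-\gamma)=\min\{1/2,\ 2\Phi(-\beta_1^g/2)\}.$$

## 4. Discussion

In a randomized screen, thresholded Poisson and negative binomial regression recover the sign of the effect asymptotically. They need not understate its size, and $\Lambda(\beta,\pi)$ is the best bound that holds for all designs.

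The closest earlier result is Proposition 2 of Barry et al. (2022). Attenuation of least squares under constant misclassification rates goes back to Aigner (1973), and the sufficiency half of Proposition 2(ii) is a modest extension of that fact. Nguimkeu, Rosenman and Tennekoon (2021) study linear regression when misclassification is correlated with other regressors. Davidov, Faraggi and Reiser (2003) derive bias formulas for logistic regression in $2\times2\times2$ tables and briefly treat covariate-dependent errors. Farahat (2026) considers mislabeled treatments with heterogeneous effects, and Zhang and Lee (2024) give attenuation conditions for a mismeasured confounder. In our setting the treatment is randomized, its effect is constant, and the outcome model is correct. The inflation comes from fitting a nonlinear model when error rates vary with a covariate.

The special status of linear and exponential means is also classical. It appears in Nagumo's (1930) work on translation-equivariant means and in the analysis of omitted covariates by Gail, Wieand and Piantadosi (1984). Proposition 2(i) shows that the same condition governs sign preservation under misclassification.

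Our results concern almost sure limits for a fixed labeling rule; in particular, the Bayes rule uses the true gRNA parameters. We do not treat nonconcave likelihoods. Proposition 5 gives only the direction of the bias, and we have not computed the exact negative binomial range under a ceiling on $\zeta$.

## Appendix A. Theoretical details

### A.1 Organization

Section A.2 introduces notation and decomposes the population log likelihood. Sections A.3 and A.4 prove the bounds in Proposition 1 and their sharpness. Sections A.5–A.9 prove Propositions 2–6 in order.

### A.2 Notation and almost sure limit

Let $Q(\theta)=\mathbb E\,\ell(m,o^m+\theta^TX)$, and let $b$ denote the last coordinate of $\theta$. Write $I=\mu'h'$ for the Fisher information and $\bar\mu=\mu(\eta+a)$ for the mean of $m$ given $w$.

**Lemma 1.** *Assume condition (a).*

*(i) $Q$ has a unique maximizer $\theta^*$, and the maximum likelihood estimator converges to it almost surely. First derivatives of $Q$ may be taken under the expectation.*

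*(ii) If finite concave functions converge pointwise to $Q$, their maximizers converge to $\theta^*$.*

*(iii) If $\nabla Q(\theta)=(0,\dots,0,S)$, then $\beta^*-b$ has the sign of $S$, where $\beta^*$ is the last coordinate of $\theta^*$.*

**Proof.** By (a), $Q$ is finite and strictly concave. Since $\ell$ is affine in $y$, we may replace $m$ by $\mu(\eta+\beta p)$. For $y$ in the range of $\mu$, the function $\ell(y,\cdot)$ is strictly concave and has a stationary point, so it decreases at least linearly in both directions. Monotone convergence of difference quotients gives
$$\lim_{t\to\infty}\{Q(t\theta)-Q(0)\}/t<0\qquad(\theta\ne0).$$
Hence a unique maximizer exists. Monotone convergence also justifies differentiation under the expectation.

Finite concave functions that converge to $Q$ on a dense set converge uniformly on compact sets (Rockafellar, 1970, Theorem 10.8). Their maximizers therefore eventually lie in any given ball about $\theta^*$. This proves (ii), and the strong law on a countable dense set then completes (i).

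For (iii), if $S=0$ then $\theta=\theta^*$. Otherwise concavity gives $0<Q(\theta^*)-Q(\theta)\le S(\beta^*-b)$. $\square$

Given $\theta$, write the fitted linear predictor as $\eta+a+u$ when $\hat p=0$ and as $\eta+a+v$ when $\hat p=1$. Thus $u$ is a function of $w$, and $v=u+b$. Let
$$M_\eta(u)=\ell(\bar\mu,\eta+a+u).$$
This function is maximized at $0$, and $uM_\eta'(u)<0$ for $u\ne0$. The function $N_\eta$ is strictly concave and is maximized at $(-a,\beta-a)$.

Given $w$, the law of $(p,\hat p)$ is a mixture of the three rules $\hat p\equiv0$, $\hat p\equiv1$ and $\hat p=p$, with weights $1-\omega$, $\zeta$ and $\omega-\zeta$. Therefore
$$Q=\mathbb E\big[(1-\omega)M_\eta(u)+\zeta M_\eta(v)+(\omega-\zeta)N_\eta(u,v)\big].\tag{5}$$

Suppose that $a$ is constant. Then $u$ ranges over all affine functions of $z$, so $u+k\hat p$ is a linear combination of the entries of $X$ for every $k\in\mathbb R$. At a point where $\nabla Q=(0,\dots,0,S)$, differentiating in this direction gives
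$$kS=\mathbb E\Big[(1-\omega)uM_\eta'(u)+\zeta(u+k)M_\eta'(v)+(\omega-\zeta)\{u\,\partial_uN_\eta+(u+k)\,\partial_vN_\eta\}\Big].\tag{6}$$

### A.3 Bounds on $\gamma$

Let $a$ be constant. At the parameter value with $u\equiv v\equiv0$, we have $M_\eta'(0)=0$ and
$$\partial_vN_\eta(0,0)=-\partial_uN_\eta(0,0)=\pi(1-\pi)\{\mu(\eta+\beta)-\mu(\eta)\}h'(\eta+a).$$
By (5), the gradient of $Q$ there is $(0,\dots,0,S)$ with $S=\mathbb E[(\omega-\zeta)\partial_vN_\eta(0,0)]$. By (b), $S$ has the sign of $\beta$. Lemma 1(iii) gives $\gamma>0$.

Next apply (6) at $\theta^*$ with $k=\beta^*$:
$$0=\mathbb E\big[(1-\omega)uM_\eta'(u)+\zeta vM_\eta'(v)+(\omega-\zeta)F_\eta(u,v)\big].$$
The first two terms are nonpositive. By (b), $F_\eta(u,v)\ge0$ with positive probability. Since $v-u=\beta^*$, we obtain $\gamma\le\Lambda$.

In a three-point design, $0<\zeta<\omega<1$ and $u\ne v$, so the first two terms have a strictly negative sum. Then $F_\eta(u,v)>0$ at some point, and continuity in $v$ gives $\gamma<\Lambda$.

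### A.4 Sharpness

The parameters of a three-point design are its ordered support points, its positive weights and its coefficients. They form a convex set. By (5) and Lemma 1(ii), $\gamma$ is continuous on this set, so its values form an interval $\mathcal I$. By the same lemma, the closure of $\mathcal I$ contains the value of $\gamma$ at any limiting design that satisfies (a).

Let $H(x)$ be the probability that $g\ge c$ when the gRNA linear predictor is $x$. This function is continuous and strictly increasing from $0$ to $1$.

**Case 1: $a$ is constant.** Letting $\beta_1^g\to0$ gives $\omega=\zeta\in(0,1)$. Then (5) is maximized at $u\equiv v\equiv0$, so $\inf\mathcal I=0$.

Now fix $(\eta,u_0,v_0)$ with $F_\eta(u_0,v_0)\ge0$. We show that $\sup\mathcal I\ge(v_0-u_0)/\beta$.

The function $F_\eta$ is the sum of a function of $u$ and a function of $v$. If $u_0/\beta\ge0$, the first summand is nonpositive. Replacing $u_0$ by $-a$ makes that summand zero and increases $(v_0-u_0)/\beta$. Likewise, if $v_0/\beta\le0$, we may replace $v_0$ by $\beta-a$. We may thus assume $u_0/\beta<0<v_0/\beta$.

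Put $b_0=v_0-u_0$ and $\xi=-u_0/b_0\in(0,1)$. Let $b_1$ maximize the strictly concave function $n(b)=N_\eta(-\xi b,(1-\xi)b)$. Since $b_0n'(b_0)=F_\eta(u_0,v_0)\ge0$, we have $b_1/\beta\ge b_0/\beta$.

Consider the following design, with $\beta_0^m=\eta$ and $\gamma_m=0$.

| $z$ | $0$ | $\xi$ | $1$ |
|---|---|---|---|
| probability | $(1-\epsilon)/2$ | $\epsilon$ | $(1-\epsilon)/2$ |
| $(\omega,\zeta)$ | $(0,0)$ | $(1,0)$ | $(1,1)$ |

It satisfies (a). It is the limit as $T\to\infty$ of the three-point designs with gRNA linear predictor $T\{z-\xi+d(2p-1)\}$, where $0<d<\min(\xi,1-\xi)$.

Use the coordinates $\alpha_0=u(0)$, $\alpha_1=v(1)$ and $b$, and put $\bar\alpha=(1-\xi)\alpha_0+\xi\alpha_1$. Then
$$Q=\tfrac{1-\epsilon}{2}\{M_\eta(\alpha_0)+M_\eta(\alpha_1)\}+\epsilon\,N_\eta\big(\bar\alpha-\xi b,\ \bar\alpha+(1-\xi)b\big).$$
Compare the maximizer with $(0,0,b_1)$. Because $M_\eta$ peaks at $0$ and $N_\eta$ is bounded above, the maximizer satisfies
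$$N_\eta\big(\bar\alpha-\xi b,\bar\alpha+(1-\xi)b\big)\ge n(b_1),\qquad 0\le 2M_\eta(0)-M_\eta(\alpha_0)-M_\eta(\alpha_1)=O(\epsilon).$$
As $\epsilon\to0$, the second relation gives $\alpha_0,\alpha_1\to0$. The first keeps $b$ bounded and forces every limit point to maximize $n$. Hence $\beta^*\to b_1$. Together with Section A.3, this proves $\mathcal I=(0,\Lambda)$.

**Case 2: $a$ is not constant.** Choose $z_1<z_2$ with $a(z_1)\ne a(z_2)$. Let $\tilde a$ be the affine function that agrees with $a$ at these two points. For $t\notin[z_1,z_2]$, let $z$ be uniform on $\{z_1,z_2,t\}$, let $\eta=z$, and let $\hat p=\mathbb I(z=t)$.

This design satisfies (a). It is a limit of three-point designs with gRNA linear predictor $p\pm T(z-z_0)$, where $z_0$ separates $t$ from the other two points. Expression (5) is maximized when $u(z_1)=u(z_2)=v(t)=0$, which gives
$$\beta^*=a(t)-\tilde a(t).$$
Since $|a|\le|\beta|$ and $\tilde a$ has nonzero slope, this quantity is unbounded above and below. Hence $\mathcal I=\mathbb R$.

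For logistic regression, Jensen's inequality gives
$$a(-\infty)=\log(1-\pi+\pi e^\beta)>\pi\beta>-\log(1-\pi+\pi e^{-\beta})=a(+\infty).$$
This completes the proof of Proposition 1. $\square$

### A.5 Classification of the models

Suppose that either property in Proposition 2 holds for all $\pi\le1/2$. By Proposition 1, $a$ is free of $\eta$ for all such $\pi$ and all $\beta$. Hence so is
$$\lim_{\pi\to0}\frac{a}{\pi}=\frac{\mu(\eta+\beta)-\mu(\eta)}{\mu'(\eta)}.$$
Differentiating in $\beta$ gives $\mu'(\eta+\beta)/\mu'(\eta)=\mu'(\beta)/\mu'(0)$, and so $\mu'(x)=Ce^{\lambda x}$. Conversely, for such $\mu$ the shift is the constant $\lambda^{-1}\log(1-\pi+\pi e^{\lambda\beta})$, read as $\pi\beta$ when $\lambda=0$. This proves (i).

Suppose next that $|\gamma|\le1$ always, so that $\Lambda\le1$. At $(-a,\beta-a)$ we have $F_\eta=0$ and $v-u=\beta$. The derivative of $F_\eta$ there in the direction $(1,1)$ is
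$$(1-\pi)I(\eta)\,a-\pi I(\eta+\beta)(\beta-a).$$
If this were nonzero, $F_\eta$ would be positive at a point with $v-u=\beta$, which would give $\Lambda>1$. So it vanishes. Dividing by $\pi$ and letting $\pi\to0$ yields
$$\frac{I(\eta+\beta)}{I(\eta)}=\frac{e^{\lambda\beta}-1}{\lambda\beta},$$
where the right side is $1$ if $\lambda=0$. Multiply this identity by its version at $(\eta+\beta,-\beta)$. If $\lambda\neq0$, the result is $1=\{\sinh(\lambda\beta/2)/(\lambda\beta/2)\}^2$, which is false. Thus $\mu'$ and $I$ are constant, and $\mu$ and $h$ are affine.

Conversely, if $\mu$ and $h$ are affine, then $a=\pi\beta$. With $b=v-u$,
$$F_\eta(u,v)/I=\pi(1-\pi)\,b(\beta-b)-\{(1-\pi)u+\pi v\}^2 .$$
Hence $\Lambda=1$, proving (ii). $\square$

### A.6 The Poisson and negative binomial constants

For the log link, $\rho=\pi e^{\beta-a}$ and $1-\rho=(1-\pi)e^{-a}$. For Poisson regression $h'=1$, and $F_\eta/\bar\mu$ equals
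$$P_{\pi,\rho}(u,v)=u\{1-\rho-(1-\pi)e^u\}+v\{\rho-\pi e^v\}.$$
Substituting $t=u+\tau_bb$ gives
$$P_{\pi,\rho}(u,u+b)=(\rho-\tau_b)b+t(1-e^{t-D_b}).$$
The last term is maximized when $(1+t)e^t=e^{D_b}$, that is, at $t=W-1$. Therefore
$$\Psi(b):=\max_uP_{\pi,\rho}(u,u+b)=(\rho-\tau_b)b+\chi(D_b).$$

The set $\{P_{\pi,\rho}\ge0\}$ is compact, since each summand is bounded above and tends to $-\infty$ in both directions. Thus $\Lambda_{\rm P}<\infty$ and $\Psi(\beta\Lambda_{\rm P})=0$. Since $\Psi(\beta)=\chi(D_\beta)>0$, we have $\Lambda_{\rm P}>1$.

By strict concavity of $N_\eta$, for $(u,v)\ne(0,0)$,
$$P_{\pi,\rho}(tu,tv)/t\ \text{ is strictly decreasing in } t>0,\text{ with limit }(\rho-\pi)(v-u)\text{ as }t\downarrow0.\tag{7}$$
So if $b\ne0$ and $\Psi(b)\ge0$, then $b\beta>0$ and $\Psi(tb)>0$ for $0<t<1$. The nonzero root of $\Psi$ is therefore unique, proving (1).

For negative binomial regression, $h'(x)=s/(s+e^x)$. Put $k=\bar\mu/s$, which ranges over $(0,\infty)$ as $\eta$ varies. Then
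$$\frac{F_\eta(u,v)}{\bar\mu}=\frac{u\{1-\rho-(1-\pi)e^u\}}{1+ke^u}+\frac{v\{\rho-\pi e^v\}}{1+ke^v}=\frac{P_{\pi,\rho}(u,v)+ke^{u+v}P_{\rho,\pi}(-u,-v)}{(1+ke^u)(1+ke^v)}.$$
Here $P_{\rho,\pi}$ is the Poisson function for perturbation probability $\rho$ and effect $-\beta$. If $F_\eta\ge0$, one of the two terms in the numerator is nonnegative, which gives "$\le$" in (2). If either term is positive, then $F_\eta>0$ for a suitable $k$. By (7), every nonzero point at which a term is nonnegative is a limit of points at which it is positive. This gives "$\ge$".

For the expansions, note that $\chi(D)=D^2/4+O(D^3)$ and $D_b=\pi(be^b-e^b+1)+O(\pi^2)$. The function $\Psi/\pi$ extends smoothly to a neighborhood of $(b,\pi)=(\beta,0)$, where
$$\Psi/\pi=b(e^\beta-e^b)\{1+O(\pi)\}+\tfrac{\pi}{4}(be^b-e^b+1)^2+O(\pi^2).$$
The implicit function theorem and uniqueness of the root give the expansion of $\Lambda_{\rm P}$. Combining it with (2) and $\rho=\pi e^\beta+O(\pi^2)$ gives (3).

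Finally, as $\beta\to-\infty$, the root satisfies $b<\beta$. Hence $b\tau_b\to0$ and $D_b\to-\log(1-\pi)$. By (1), $\rho|b|\to\chi(-\log(1-\pi))$. Since $\rho\sim\pi e^\beta/(1-\pi)$, we obtain (4). $\square$

### A.7 The sharp false positive rate for Poisson regression

Since $\rho\beta-a=D_\beta>0$, we have $\kappa<\beta$. Also, $\kappa$ has the sign of $\beta$, and both $|\kappa|$ and $|\beta|$ exceed $|a|$. For $u\in[-\beta,-\kappa]$, the number $u+a$ therefore lies strictly between $0$ and $u$. Consequently
$$\phi(u)>\phi(u+a)>0\qquad(-\beta\le u\le-\kappa).\tag{8}$$
The product $(u+\kappa)(1-e^{u+\beta})$ is positive exactly on $(-\beta,-\kappa)$. Thus $0<K<\infty$.

**Sufficiency.** Fix $b=\beta$ and maximize $Q$ over the other coefficients. Let $S=\partial_bQ$ at the resulting point. We apply (6) with $k=\kappa$. The identities $(1-\pi)e^u=(1-\rho)e^{u+a}$, $\pi e^{u+\beta}=\rho e^{u+a}$ and $\rho\kappa=a$ give $\kappa S=\mathbb E[\bar\mu G]$, where
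$$G=-(1-\omega)\phi(u)+\zeta(u+\kappa)(1-e^{u+\beta})-(\omega-\zeta)\phi(u+a).$$
For $u\notin[-\beta,-\kappa]$, all three terms are nonpositive. On that interval, (8) gives
$$G\le\{\zeta K-(1-\zeta)\}\,\phi(u+a),$$
which is nonpositive when $\zeta\le\zeta^*$. Hence $\beta S\le0$, and Lemma 1(iii) gives $\gamma\le1$.

**Sharpness.** Let $u_*$ attain $K$, and choose $\zeta_1$ with $\zeta^*<\zeta_1<\min(\bar\zeta,1)$. Consider the following design, with $\eta=0$.

| $z$ | $0$ | $\lvert a\rvert$ | $\lvert u_*\rvert$ |
|---|---|---|---|
| probability | $(1-\epsilon)/2$ | $(1-\epsilon)/2$ | $\epsilon$ |
| $(\omega,\zeta)$ | $(0,0)$ | $(1,0)$ | $(1,\zeta_1)$ |

At $\epsilon=0$, the maximizer subject to $b=\beta$ is $u(z)=-\operatorname{sgn}(\beta)z$. It takes the values $0$, $-a$ and $u_*$ at the three points. The Hessian in the two free coefficients is nonsingular, so for small $\epsilon$ these values change by $O(\epsilon)$. Thus $G=O(\epsilon^2)$ at the first two points, and
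$$\kappa S=\epsilon\,\bar\mu\,\{\zeta_1K-(1-\zeta_1)\}\,\phi(u_*+a)+O(\epsilon^2).$$
This is positive for small $\epsilon>0$, so $\gamma>1$.

Fix such an $\epsilon$, and take the gRNA linear predictor
$$H^{-1}(\zeta_1)+T(z-|u_*|+dp),\qquad |u_*|-|a|<d<|u_*|.$$
These three-point designs have $\zeta\le\zeta_1$ and converge to the design above as $T\to\infty$. They therefore have $\gamma>1$ for large $T$.

**Numerical bound.** Let $\beta<0$ and $\pi\le1/2$. Put $r=\pi/\rho>1$ and $y=1-e^a\in(0,1/2)$. Since $y(1-\rho)/\rho=r-1$,
$$a-\kappa=(r-1)\frac{-\log(1-y)}{y}\le A(r-1),\qquad A=2\log2 .$$
With $t=u+a>0$, the numerator in $K$ is a product of two nonnegative factors, and
$$(a-\kappa-t)\Big(\frac{e^t}{r}-1\Big)\le A(r-1)\Big(\frac{e^t}{r}-1\Big)\le A(e^{t/2}-1)^2=A(e^t-1)\tanh\frac t4\le\frac A4\,\phi(t).$$
The second inequality uses $r+e^t/r\ge2e^{t/2}$. Hence $K\le(\log2)/2$, proving Proposition 4. $\square$

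### A.8 Direction of the bias in negative binomial regression

Replacing $z$ by $-z$ if necessary, assume $\gamma_g>0$. First let $\beta_0^g=-\infty$. Then $\zeta=0$, and the false negative rate is
$$\epsilon_T(z)=\mathbb P\{\mathrm{Pois}(e^{T+\gamma_gz})<c\}.$$
Let $Q_T$ be the population log likelihood, $\theta_T$ its maximizer, and $\theta_0=(\beta_0^m,\gamma_m,\beta)$. As $T\to\infty$, dominated convergence and Lemma 1(ii) give $\theta_T\to\theta_0$.

We have $|\partial_x^2\ell(y,x)|\le(y+s)/4$. So as $T\to\infty$ and $\theta\to\theta_0$, dominated convergence also gives
$$-\nabla^2Q_T(\theta)\to J:=\mathbb E\big[I(\eta+\beta p)\,(1,z,p)^T(1,z,p)\big],\qquad I(x)=\frac{se^x}{s+e^x}.$$
The matrix $J$ is positive definite. Therefore $\theta_T-\theta_0=\{J^{-1}+o(1)\}\nabla Q_T(\theta_0)$. Only false negatives contribute to this gradient:
$$\nabla Q_T(\theta_0)=\pi(e^\beta-1)\,\mathbb E[\epsilon_TI(\eta)]\,(1,\bar z_T,0)^T,\qquad \bar z_T=\frac{\mathbb E[z\epsilon_TI(\eta)]}{\mathbb E[\epsilon_TI(\eta)]}.$$

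Since $\epsilon_T$ is decreasing, for every $L$,
$$\bar z_T\le-L+\frac{\epsilon_T(-L)}{\epsilon_T(-L-1)}\cdot\frac{\mathbb E[(z+L)_+I(\eta)]}{\mathbb E[\mathbb I(z\le-L-1)I(\eta)]}.$$
The first ratio tends to zero, because $\mathbb P\{\mathrm{Pois}(\lambda)<c\}$ is $e^{-\lambda}$ times a polynomial in $\lambda$. Hence $\bar z_T\to-\infty$.

Let $k_0+k_1z$ be the least squares projection of $p$ on $(1,z)$ with weights $I(\eta+\beta p)$. The last row of $J^{-1}$ is a positive multiple of $(-k_0,-k_1,1)$. Under these weights, the conditional odds of $p=1$ given $z$ are
$$\frac{\pi e^\beta}{1-\pi}\cdot\frac{s+e^\eta}{s+e^{\eta+\beta}}.$$
They are strictly increasing in $\eta$ if $\beta<0$ and strictly decreasing if $\beta>0$. So $k_1$ is nonzero and has the sign of $-\beta\gamma_m$.

For large $T$, the difference $\beta^*-\beta$ has the sign of $-(e^\beta-1)k_1\bar z_T$. Thus $\gamma-1$ has the sign of $k_1$, as claimed.

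For fixed $T$, dominated convergence and Lemma 1(ii) extend the strict inequality to all sufficiently negative finite $\beta_0^g$. Finally, if $\pi\le1/2$, the Bayes rule never labels a cell with $g=0$ as perturbed. As $\beta_0^g\to-\infty$, it eventually labels each fixed $(g,z)$ with $g\ge1$ as perturbed. Its error rates therefore have the same limits as those of the threshold $c=1$. This proves Proposition 5. $\square$

### A.9 The optimal Gaussian threshold

Put $\delta=\beta_1^g$, and parametrize the threshold by $q=\mathbb P(g\ge c)\in(0,1)$. By Proposition 1 of Barry et al.,
$$\gamma=\frac{B(q)}{q(1-q)},\qquad B=\pi(\omega-q).$$
The function $B$ extends continuously with $B(0)=B(1)=0$.

Let $f$ be the density of $g$, and let $\nu=\mathbb P(p=1\mid g=c)$. Then $B'=\nu-\pi$ and $B''=-V$, where $V=\delta\nu(1-\nu)/f(c)$. Direct differentiation gives
$$\frac{d\log V}{dc}=c-\beta_0^g+\delta(1-3\nu),\qquad \frac{d^2\log V}{dc^2}=1-3\delta^2\nu(1-\nu).$$
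Since $\nu$ is strictly increasing in $c$, the second derivative has at most two zeros. Hence $V$ has at most three critical points. The first formula shows that $V\to\infty$ at both ends, so $V$ has at most two local minima.

Suppose that $\gamma$ has local maxima at $q_1<q_2$, with values $t_1$ and $t_2$. The function $R_j=B-t_jq(1-q)$ vanishes at $0$, $q_j$ and $1$, and it has a local maximum at $q_j$. Since $R_j''=2t_j-V$, we have $V(q_j)\ge2t_j$. Moreover, $V<2t_j$ somewhere on each side of $q_j$. Otherwise $R_j$ would be strictly concave on that side and negative at the corresponding endpoint.

It follows that $V$ has a local minimum in $(0,q_1)$ and another in $(q_2,1)$. It has none in $(q_1,q_2)$, so $V\ge2t$ on $[q_1,q_2]$, where $t=\min(t_1,t_2)$. Then $B-tq(1-q)$ is strictly concave on $[q_1,q_2]$. It vanishes together with its derivative at one endpoint and is nonnegative at the other, which is impossible.

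When $\pi=1/2$, $\gamma$ is symmetric in $c$ about $\beta_0^g+\delta/2$. A local maximum can therefore occur only at that point, where $\gamma=2\Phi(\delta/2)-1$. By Proposition 5 of Barry et al., $\gamma\to1/2$ as $c\to\infty$, and by symmetry also as $c\to-\infty$. Hence
$$\sup_c\gamma=\max\{1/2,\ 2\Phi(\delta/2)-1\},$$
proving Proposition 6. $\square$
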